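\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\fdp}{\mathsf{FDP}}
\newcommand{\fdr}{\mathsf{FDR}}
\newcommand{\nulls}{\mathcal{H}_0}
\newcommand{\sigs}{\mathcal{H}_1}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\cG}{\mathcal{G}}

\title{False discovery rate control under arbitrary dependence among the nulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the false discovery rate (FDR) can be controlled with no assumption on the dependence among the true nulls and with no logarithmic correction. The method is the step-down Benjamini--Hochberg procedure at the random level $\alpha/(2\sqrt U)$, where $U$ is uniform. This level has mean $\alpha$ and is never below $\alpha/2$. The FDR is at most $\alpha$ whenever the null p-values are valid on average given the non-null ones. This answers a question of Barber and Samworth about compound p-values, and appears to be new for ordinary p-values too. The factor of two is optimal among all procedures as $\alpha\to0$. If each null can influence up to $D$ non-nulls, the same procedure has FDR at most $\alpha\{2+\frac12\log(4D)\}$, and the term $\frac12\log D$ is sharp. The upper bounds follow from a deterministic inequality: after averaging over the level, each null can be accounted for as if the other nulls were absent.
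\end{abstract}

\section{Introduction}

Consider $m$ hypotheses, of which an unknown subset $\nulls\subseteq[m]$ is true. We call the members of $\nulls$ \emph{nulls} and the members of $\sigs=[m]\setminus\nulls$ \emph{signals}. We observe $p_1,\dots,p_m\in[0,1]$. These are \emph{p-values} if $\P\{p_i\le t\}\le t$ for every null $i$ and every $t\geq0$. They are \emph{compound p-values} \citep{armstrong,iwr} if they meet the weaker requirement
\begin{equation}\label{eq:compound}
\sum_{i\in\nulls}\P\{p_i\le t\}\le mt\quad\text{for all }t\ge0.
\end{equation}
Compound p-values arise when several tests share one estimated or averaged null distribution.

\citet{bs} proved that the Benjamini--Hochberg (BH) procedure controls the false discovery rate up to a constant factor for independent compound p-values. They also showed that positive dependence is not enough for this, and asked whether some assumption weaker than independence gives a finite-sample bound of order $\alpha$. We show that, after a small change to the procedure, independence among the nulls can be dropped altogether.

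\subsection{Background: FDR and the step-up and step-down procedures}

For a rejection set $\Sh\subseteq[m]$, let $\fdp(\Sh)=|\Sh\cap\nulls|/(1\vee|\Sh|)$ and $\fdr=\E[\fdp(\Sh)]$. Write $p_{(1)}\le\dots\le p_{(m)}$ for the ordered values. At level $a$, the usual \emph{step-up} BH procedure \citep{bh} rejects the $k$ smallest values, where $k$ is the last index with $p_{(k)}\le ak/m$. The \emph{step-down} version stops at the first failure:
\[
K(a)=\max\Bigl\{k\in\{0,\dots,m\}:p_{(\ell)}\le \frac{a\ell}{m}\text{ for all }\ell\le k\Bigr\},\qquad
\Sh(a)=\Bigl\{i:p_i\le \frac{aK(a)}m\Bigr\}.
\]
It makes exactly $K(a)$ rejections. The definition makes sense for all $a>0$.

For p-values that are independent, or that satisfy the positive dependence condition known as PRDS, both procedures have $\fdr\le a$ \citep{bh,by,sarkar}. Under arbitrary dependence the step-up procedure has $\fdr\le\min\{a\mathsf h_m,1\}$, where $\mathsf h_m=\sum_{k\le m}1/k$ \citep{by}. This bound is attained, even when every hypothesis is null \citep{gr}. It extends to compound p-values \citep{armstrong}. For the step-up procedure with compound p-values, \citet{bs} give the upper bound $1.93a$ under independence and the worst-case lower bound $\frac38\min\{a\mathsf h_m,1\}$ under PRDS.

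\subsection{Background: two kinds of dependence}

Dependence can occur among the nulls, or between the nulls and the signals. \citet{su} showed that the second kind alone does not cause a factor $\log m$. If the null p-values are independent, then step-up BH has $\fdr\le a\{1+\log(1/a)\}$, however the signals behave.

The first kind was isolated by \citet{lr}. They left the joint law of the nulls unrestricted, and assumed only that each null p-value is valid conditionally on the signals. We use the compound form of their condition:
\begin{equation}\label{eq:cond}
\sum_{i\in\nulls}\P\{p_i\le t\mid\cG\}\le mt\quad\text{almost surely, for all }t\ge0,
\end{equation}
for some $\sigma$-field $\cG$ with respect to which $(p_j)_{j\in\sigs}$ is measurable. In particular, \eqref{eq:cond} holds for compound p-values if each null, taken by itself, is independent of the vector of signals.

Under their condition, \citet{lr} controlled the tail of the FDP with a step-down procedure. Integrating their tail bound gives $\fdr\le a\{1+\log(1/a)\}$ for $\Sh(a)$, which we will see is sharp. \citet{rs} controlled the FDR with the critical values $m\alpha/(m-k+1)^2$. These are at most $4\alpha/m$ for $k\le m/2$, so they are of Bonferroni order. We know of no earlier procedure that controls the FDR under this condition with critical values within a universal factor of those of BH.

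\subsection{Contributions and outline}

Our procedure has two steps:
\begin{equation}\label{eq:proc}
\text{draw $U\sim\mathrm{Unif}(0,1)$ independently of the data, and reject $\Sh(A)$, where }A=\frac{\alpha}{2\sqrt U}.
\end{equation}
Note that $A\ge\alpha/2$ and $\E[A]=\alpha$.

We prove that \eqref{eq:proc} has $\fdr\le\alpha$ under \eqref{eq:cond}. Its guaranteed level $\alpha/2$ is close to the level $\alpha/1.93$ that \citet{bs} justify under full independence. No procedure can guarantee a level above $\alpha/2+\mathcal O(\alpha^2)$ under \eqref{eq:cond}. We then allow the nulls to depend on the signals. The inflation of the FDR is logarithmic in the number of signals that one null can influence, whatever the value of $m$.

Section~\ref{sec:main} states these results, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} discusses related work and limitations. The proofs are in the appendices.

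\section{Main results}\label{sec:main}

\subsection{Results under arbitrary dependence among the nulls}

\begin{theorem}[Upper bound for arbitrarily dependent nulls]\label{thm:main}
Fix any $\alpha\in(0,1)$, any $m\ge1$ and any $\nulls\subseteq[m]$. If \eqref{eq:cond} holds, then the procedure \eqref{eq:proc} satisfies
\[
\fdr\le\alpha.
\]
\end{theorem}

The difficulty in proving such a bound is that dependent nulls can help one another to be rejected. The next result removes this interaction. Let $K_1(a)$ be the number of rejections made by the step-down procedure, with critical values $ak/m$, when it is given only the signals. This quantity is used only in the analysis.

\begin{theorem}[Decoupling of the nulls]\label{thm:dec}
Fix any vector $p\in[0,1]^m$ and any $\nulls\subseteq[m]$. With expectations taken over $U$ alone,
\[
\E_U\bigl[\fdp(\Sh(A))\bigr]\le\sum_{i\in\nulls}\E_U\left[\frac{\One{p_i\le A(K_1(A)+1)/m}}{K_1(A)+1}\right].
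\]
\end{theorem}

Each term on the right involves the signals and a single null. The joint law of the nulls therefore plays no part in its expectation.

The constant in \eqref{eq:proc} cannot be improved, even for ordinary p-values.

\begin{proposition}[Lower bound for all procedures]\label{prop:two}
Fix $\beta\in(0,1)$ and $\epsilon>0$. For all large $m$ there are p-values, with nonrandom signals, for which every procedure that rejects at least $\Sh(\beta)$ has
\[
\fdr\ge2\beta-\beta^2-\epsilon.
\]
The procedure may be randomized.
\end{proposition}

Control at level $\alpha$ for all $m$ thus requires $\beta\le1-\sqrt{1-\alpha}$. At $\alpha=0.05$ this limit is $0.0253$, while \eqref{eq:proc} achieves $0.025$.

Both changes to BH are needed. Condition \eqref{eq:cond} restricts nothing beyond \eqref{eq:compound} when all hypotheses are null. Hence any procedure that rejects at least as much as step-up BH at level $\beta$ has worst-case FDR at least $\min\{\beta\mathsf h_m,1\}$ \citep{gr}. Stepping down at a fixed level also falls short.

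\begin{proposition}[Worst case at a fixed level]\label{prop:fixed}
Fix $\beta\in(0,1)$. The supremum of the FDR of $\Sh(\beta)$, over all $m$ and all distributions satisfying \eqref{eq:cond}, equals $\beta\{1+\log(1/\beta)\}$. It is approached by p-values with nonrandom signals.
\end{proposition}

\subsection{Results under dependence between nulls and signals}

We now drop \eqref{eq:cond}. Let $S(t)=\#\{j\in\sigs:p_j\le t\}$. We say that the nulls have \emph{reach at most $D$} if the following holds for each $i\in\nulls$. On some extension of the probability space there is a process $\widetilde S_i$ that has the same law as $S$, is independent of $p_i$, and satisfies
\[
\sup_t|S(t)-\widetilde S_i(t)|\le D\quad\text{almost surely}.
\]

For example, suppose that $p_i$ is independent of the vector of all but $D$ of the signals. Resampling those $D$ signals from their conditional law given the other signals produces such an $\widetilde S_i$. The reach is never more than $|\sigs|$, so the next theorem covers every joint distribution.

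\begin{theorem}[Upper bound in terms of the reach]\label{thm:reach}
Let $p_1,\dots,p_m$ be compound p-values whose nulls have reach at most $D$, for an integer $D\ge1$. Then the procedure \eqref{eq:proc} satisfies
\[
\fdr\le\alpha\Bigl\{2+\frac12\log(4D)\Bigr\}.
\]
\end{theorem}

The procedure does not use $D$. If a bound on $D$ is known, dividing $\alpha$ by the factor in braces restores exact control. The next result, applied with $\beta=\alpha/2$, shows that the leading term is sharp. A \emph{threshold procedure} is one that rejects $\{i:p_i\le\widehat t\}$ for some data-dependent and possibly randomized $\widehat t$.

\begin{proposition}[Lower bound in terms of the reach]\label{prop:reach}
Fix $\beta\in(0,1)$, an integer $D\ge1$ and $\epsilon>0$. For all large $m$ there are p-values with reach at most $D$ for which every threshold procedure that rejects at least $\Sh(\beta)$ has
\[
\fdr\ge\frac12\min\Bigl\{\beta\log_2(D+1),\frac12\Bigr\}-\epsilon.
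\]
If $\beta(D+1)\le1$, the same is true with right-hand side $\beta\mathsf h_{D+1}-\epsilon$.
\end{proposition}

\subsection{Results under positive dependence on the signals}

For ordinary p-values, positive dependence between a null and the signals costs nothing. Unlike PRDS, the condition below says nothing about how the nulls relate to each other.

\begin{proposition}[Upper bound under positive dependence on the signals]\label{prop:prds}
Let $p_1,\dots,p_m$ be p-values. Suppose that $t\mapsto\P\{(p_j)_{j\in\sigs}\in B\mid p_i\le t\}$ is nondecreasing for every $i\in\nulls$ and every increasing set $B$. Then the procedure \eqref{eq:proc} satisfies $\fdr\le\alpha|\nulls|/m$.
\end{proposition}

For instance, this covers one-sided Gaussian tests in which each null is nonnegatively correlated with each signal. All other correlations may have either sign.

\section{Examples}\label{sec:ex}

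\subsection{Example (a): pooled permutation tests on shared units}

Suppose that $m$ outcomes $X_1,\dots,X_m\in\mathbb R^n$ are measured on the same $n$ units, and that $T_i(X_i)$ is a two-sample statistic. The pooled permutation values are
\[
p_i=\frac1m\sum_{j=1}^m\bar F_j(T_i(X_i)),\qquad
\bar F_j(t)=\frac1{n!}\sum_{\sigma\in\mathcal S_n}\One{T_j(X_j^\sigma)\ge t}.
\]
\citet{bs} obtain an FDR bound of order $\alpha$ for these values when the $m$ outcomes are mutually independent. The following result allows any dependence among the null outcomes.

\begin{proposition}\label{prop:perm}
Suppose that the rows of the matrix $(X_i)_{i\in\nulls}$ are exchangeable conditionally on $(X_j)_{j\in\sigs}$. Then \eqref{eq:cond} holds, so the procedure \eqref{eq:proc} has $\fdr\le\alpha$.
\end{proposition}

\subsection{Example (b): dependent blocks}

Suppose that compound p-values fall into independent blocks of any sizes, with arbitrary dependence inside each block. The blocks need not be known. If no block contains both a null and a signal, Theorem~\ref{thm:main} gives $\fdr\le\alpha$. Otherwise Theorem~\ref{thm:reach} applies, with $D$ the largest number of signals in a block that contains a null. A block with a million nulls and three signals contributes $D=3$.

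\subsection{Example (c): signals with decreasing densities}

A step-down procedure can stop early, so we should check its power. Let $\mu(t)=\sum_{j\in\sigs}\P\{p_j\le t\}$. If the signal p-values have nonincreasing densities, then $\mu(t)/t$ is nonincreasing.

\begin{proposition}\label{prop:power}
Suppose that the signals are independent and that $\mu(t)/t$ is nonincreasing. Let $\epsilon>0$ and let $k\ge1$ be an integer with $\mu(\alpha k/(2m))\ge(1+\epsilon)k$. Put $c=\epsilon^2/\{4(1+\epsilon)^2\}$. Whatever the nulls do, with probability at least
\[
1-c^{-1}\exp\bigl\{-c\,\mu(\alpha/(2m))\bigr\},
\]
the procedure \eqref{eq:proc} rejects every $i$ with $p_i\le\alpha k/(2m)$.
\end{proposition}

Here $\mu(\alpha/(2m))$ is the expected number of signals found by the Bonferroni test at level $\alpha/2$. When this number is large, the procedure essentially reaches the step-up threshold that the signals alone would produce at level $\alpha/2$. By comparison, the correction of \citet{by} uses the level $\alpha/\mathsf h_m$.

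\section{Discussion}\label{sec:discussion}\label{sec:disc}

Theorem~\ref{thm:main} is a counterpart to the result of \citet{su}. A price of $\log m$ can be avoided if the nulls are independent of each other, and it can also be avoided if they are independent of the signals. In the second case the price is a factor of two in the guaranteed level, and averaging the validity requirement over the nulls costs nothing more.

\subsection{Additional related work}

The closest precursor is \citet{lr}. We take from that paper the conditioning on the signals, and the idea of counting nulls at a threshold determined by the signals alone. The new ingredients are the law of the level and Theorem~\ref{thm:dec}. Randomized levels were used under arbitrary dependence by \citet{xr}, who uniformly improve the procedure of \citet{by} but retain the factor $\mathsf h_m$. \citet{nf} control the FDR for ordinary p-values when a dependency graph is known.

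For compound p-values, \citet{df} study negative dependence, \citet{ir} develop randomization tests based on group invariance, and \citet{lbsr} analyse the dependence created by competition-based tests. A separate line of work concerns step-up BH for correlated Gaussian statistics. There the FDR can exceed its nominal level \citep{dobriban}, by an unbounded factor as $\alpha\to0$ \citep{lei}, but is $\mathcal O(\alpha\log(1/\alpha))$ \citep{wei}. Our theorems make no parametric assumption.

\subsection{Extensions and open questions}

The procedure is randomized, and $U$ must be drawn only once. Appendix~\ref{app:ext} gives a version whose level never exceeds $\alpha$. It also gives a deterministic version, whose power guarantee needs an extra condition. We do not know whether a deterministic procedure can control the FDR under \eqref{eq:cond} while always rejecting $\Sh(c\alpha)$, for a universal $c>0$.

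A common factor that moves nulls and signals together can make the reach as large as $|\sigs|$. Proposition~\ref{prop:prds} handles this for ordinary p-values when the dependence is positive. In general, Proposition~\ref{prop:reach} shows that some restriction is unavoidable.

\appendix

\section{Proofs of upper bounds on FDR}

Throughout this appendix, put $\beta=\alpha/2$ and $x_i=mp_i/\beta$. On this scale the $k$th critical value o\-f the procedure is $k/\sqrt U$.

\subsection{Proof of Theorem~\ref{thm:dec}}

Order the values as $x_{(1)}\le\dots\le x_{(m)}$, breaking ties arbitrarily, and set $x_{(m+1)}=\infty$. For $0\le r\le m$, let $v_r$ and $s_r$ be the numbers of nulls and signals among the first $r$ values. Define
\[
a_r=\frac{v_r}{r\vee1},\qquad b_r=\frac{v_r}{s_r+1},\qquad\rho_r=\frac{r+1}{s_r+1}.
\]
If $v_r\ge1$ then $r\ge s_r+1$. Hence $a_r\le b_r$ for every $r$.

\paragraph{Step 1: rewriting the two sides.}
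Let $K=K(A)$, so that $\fdp(\Sh(A))=a_K$. Let
\[
J=\max\bigl\{r\le m:x_{(\ell)}\le(s_{\ell-1}+1)/\sqrt U\text{ for all }\ell\le r\bigr\}.
\]
A signal in position $\ell$ is the $(s_{\ell-1}+1)$th smallest signal. So the $s_J$ signals among the first $J$ values all meet their critical values in the signals-only procedure. Every later value exceeds $(s_J+1)/\sqrt U$, and the first $J$ values do not. It follows that $K_1(A)=s_J$, and that exactly $v_J$ nulls satisfy $x_i\le(K_1(A)+1)/\sqrt U$. The theorem is therefore the statement
\[
\E_U[a_K]\le\E_U[b_J].
\]

Let $M_r=\P_U\{K\ge r\}$ and $Y_r=\P_U\{J\ge r\}$. Since $U$ is uniform, we have $M_0=Y_0=1$ and, for $0\le r\le m$,
\begin{equation}\label{eq:rec}
M_{r+1}=\min\{M_r,\rho_r^2c_r\},\qquad Y_{r+1}=\min\{Y_r,c_r\},\qquad
c_r=\Bigl(\frac{s_r+1}{x_{(r+1)}}\Bigr)^2\in[0,\infty].
\end{equation}
In particular $M_{m+1}=Y_{m+1}=0$. The square in \eqref{eq:rec} comes from the law of $A$. It matches the square in the following lemma, which is proved in Appendix~\ref{app:lem}.

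\begin{lemma}\label{lem:chord}
For $0\le r<\ell\le m$, we have $\rho_r^2(a_\ell-a_r)\le b_\ell-b_r$.
\end{lemma}

\paragraph{Step 2: the geometry of the recursion.}
We claim that $(M_{r+1},Y_{r+1})$ lies on a segment joining $(M_r,Y_r)$ to a point of the ray $\mathcal R_r=\{(\rho_r^2y,y):y\ge0\}$. There are four cases.
\begin{itemize}
\item If neither coordinate decreases, the claim is trivial.
\item If both decrease, the new point is $(\rho_r^2c_r,c_r)\in\mathcal R_r$.
\item If only $M$ decreases, then $\rho_r^2Y_r\le\rho_r^2c_r<M_r$. The new point lies between $(M_r,Y_r)$ and $(\rho_r^2Y_r,Y_r)$.
\item If only $Y$ decreases, then $M_r/\rho_r^2\le c_r<Y_r$. The new point lies between $(M_r,Y_r)$ and $(M_r,M_r/\rho_r^2)$.
\end{itemize}
For $\ell>r$, consider the linear function $\Delta_{r,\ell}(M,Y)=(a_\ell-a_r)M-(b_\ell-b_r)Y$. By Lemma~\ref{lem:chord} it is nonpositive on $\mathcal R_r$. The claim then gives
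\begin{equation}\label{eq:delta}
\Delta_{r,\ell}(M_{r+1},Y_{r+1})\le\max\{0,\Delta_{r,\ell}(M_r,Y_r)\}.
\end{equation}

\paragraph{Step 3: backward induction.}
Let
\[
E_r=\sum_{\ell=r}^m\bigl\{a_\ell(M_\ell-M_{\ell+1})-b_\ell(Y_\ell-Y_{\ell+1})\bigr\}.
\]
We show that
\begin{equation}\label{eq:ind}
E_r\le\max_{r\le\ell\le m}(a_\ell M_r-b_\ell Y_r).
\end{equation}
For $r=m$ this is an equality. Suppose that it holds at $r+1$, with the maximum attained at $\ell>r$. Then
\begin{align*}
E_r&\le a_r(M_r-M_{r+1})-b_r(Y_r-Y_{r+1})+a_\ell M_{r+1}-b_\ell Y_{r+1}\\
&=a_rM_r-b_rY_r+\Delta_{r,\ell}(M_{r+1},Y_{r+1})\\
&\le\max\{a_rM_r-b_rY_r,\ a_\ell M_r-b_\ell Y_r\},
\end{align*}
where the last step uses \eqref{eq:delta}. This proves \eqref{eq:ind}. Taking $r=0$, we obtain
\[
\E_U[a_K]-\E_U[b_J]=E_0\le\max_\ell(a_\ell-b_\ell)\le0,
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $L=K_1(A)+1$. Given $\cG$ and $U$, both $A$ and $L$ are fixed. By right-continuity, \eqref{eq:cond} holds almost surely for all $t$ at once, so we may apply it at $t=AL/m$. By Theorem~\ref{thm:dec},
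\[
\fdr\le\E\left[\frac1L\sum_{i\in\nulls}\P\Bigl\{p_i\le\frac{AL}m\Bigm|\cG,U\Bigr\}\right]
\le\E[A]=\frac\alpha2\int_0^1u^{-1/2}\,du=\alpha.
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:reach}}

Let $Z$ be a finite multiset in $[0,\infty)$ with ordered elements $z_1\le z_2\le\cdots$, and let $Z(t)$ be its number of elements in $[0,t]$. For $w\in(0,1)$, let $K_Z(w)$ be the largest $k$ such that $z_\ell\le\ell/w$ for all $\ell\le k$. Then
\[
T_Z(w):=\frac{K_Z(w)+1}{w}=\min\{t>0:Z(t)+1\le wt\}.
\]
Since $\sqrt U$ has density $2w$, we can define
\[
\psi_Z(x):=\E_U\left[\frac{\One{x\le T_Z(\sqrt U)}}{K_Z(\sqrt U)+1}\right]=2\int_0^1\frac{\One{x\le T_Z(w)}}{T_Z(w)}\,dw.
\]
This function is nonincreasing and at most $1$, and $\int_0^\infty\psi_Z(x)\,dx=2$. From now on, identify $S$ and $\widetilde S_i$ with multisets on the $x$-scale. Theorem~\ref{thm:dec} says that
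\begin{equation}\label{eq:psi}
\fdr\le\sum_{i\in\nulls}\E[\psi_S(x_i)].
\end{equation}
The next lemma, proved in Appendix~\ref{app:lem}, shows that $\psi_Z$ is stable under changes to $Z$.

\begin{lemma}\label{lem:stable}
Suppose that $Z(t)\le Z'(t)\le Z(t)+2D$ for all $t$. Then, for all $x>0$,
\[
\psi_Z(x)\le\psi_{Z'}(x)+e(x),\qquad\text{where }e(x)=\min\Bigl\{1,\frac1x,\frac{4D}{x^2}\Bigr\}.
\]
\end{lemma}

Let $Z_i'$ be $\widetilde S_i$ with $D$ extra points at zero. Then $S(t)\le Z_i'(t)\le S(t)+2D$ for all $t$. Moreover, $Z_i'$ is independent of $x_i$, and its law does not depend on $i$. Hence the function $\bar\psi(x)=\E[\psi_{Z_i'}(x)]$ does not depend on $i$. Each null $x_i$ is almost surely positive by \eqref{eq:compound}, so the lemma gives
\[
\E[\psi_S(x_i)]\le\E[f(x_i)],\qquad\text{where }f=\bar\psi+e.
\]

By \eqref{eq:compound}, $\sum_{i\in\nulls}\P\{x_i\le t\}\le\beta t$. The function $f$ is nonnegative and nonincreasing, so each set $\{f>u\}$ is an interval starting at zero. Integrating over $u$ gives $\sum_{i\in\nulls}\E[f(x_i)]\le\beta\int_0^\infty f$. Finally, $\int\bar\psi=2$, and splitting the range at $1$ and $4D$ gives $\int e=2+\log(4D)$. By \eqref{eq:psi}, $\fdr\le\beta\{4+\log(4D)\}$, as claimed.\qed

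\subsection{Proof of Proposition~\ref{prop:prds}}

We apply the telescoping argument of \citet{by} to each term in Theorem~\ref{thm:dec}. Fix a null $i$ and a value $A=a$. Put $L=K_1(a)+1$ and $C_k=\{p_i\le ak/m\}$. The event $\{L\le k\}$ is increasing in the signal p-values. Summing over those $k$ with $\P(C_k)>0$,
\[
\E\left[\frac{\One{p_i\le aL/m}}{L}\right]=\sum_k\frac{\P(C_k)}k\P\{L=k\mid C_k\}
\le\frac am\sum_k\bigl(\P\{L\le k\mid C_k\}-\P\{L\le k-1\mid C_k\}\bigr).
\]
By assumption, $\P\{L\le k-1\mid C_k\}\ge\P\{L\le k-1\mid C_{k-1}\}$ whenever $\P(C_{k-1})>0$. So the last sum is at most $1$. Now sum over $i$ and use $\E[A]=\alpha$.\qed

\section{Proofs of lower bounds on FDR}

We describe the constructions on the scale $x=mp/\beta$, where the $k$th critical value of $\Sh(\beta)$ is $k$. Each construction has a fixed number of signals and places a bounded number of nulls at positive integers. Let $N(k)$ be the number of these nulls in $[1,k]$. For some $\beta'<\beta$, we will ensure that
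\begin{equation}\label{eq:budget}
\E[N(k)]\le\beta'k\quad\text{for all integers }k\ge1.
\end{equation}
We then add nulls with $p_i=1$ until there are $m$ hypotheses, and permute the null values uniformly at random. For $t<1$, each null has $\P\{p_i\le t\}\le\beta'mt/(\beta|\nulls|)$. This is at most $t$ once $m$ is large, so the result is a vector of p-values.

\subsection{Proof of Proposition~\ref{prop:two}}

Place $s$ signals at zero. Let $v=\lfloor\beta's/(1-\beta')\rfloor$ and take $n\ge v$. With probability $\beta'$, place nulls at $s+1,\dots,s+n$. Otherwise place them at $s+1,\dots,s+v$. For $i\ge1$,
\[
\E[N(s+i)]\le\beta'i+(1-\beta')v\le\beta'(s+i),
\]
so \eqref{eq:budget} holds.

The set $\Sh(\beta)$ contains all the signals and all the placed nulls. Any further rejection is false and raises the FDP. Hence
\[
\fdr\ge\beta'\frac n{s+n}+(1-\beta')\frac v{s+v}.
\]
Let $n\to\infty$, then $s\to\infty$, then $\beta'\to\beta$. The right-hand side tends to $2\beta-\beta^2$.\qed

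\subsection{Proof of Proposition~\ref{prop:fixed}}

The upper bound is the argument of \citet{lr}. Fix $u\in(0,1)$. Let $k_u$ be the first $k\ge1$ for which fewer than $(1-u)k$ signals satisfy $x_j\le k$. This index is $\cG$-measurable. If $\fdp(\Sh(\beta))>u$, then $k_u\le K(\beta)$. At least $k_u$ values then lie in $[0,k_u]$, and more than $uk_u$ of them are nulls. By \eqref{eq:cond} and Markov's inequality, this has probability at most $\beta/u$. Therefore
\[
\fdr\le\int_0^1\min\{1,\beta/u\}\,du=\beta\{1+\log(1/\beta)\}.
\]

For the lower bound, take $\gamma<\beta'$ and $\gamma=u_1<\dots<u_L<1$. Divide an initial segment of the positive integers into $L$ consecutive blocks. From left to right, block $\ell$ consists of
\begin{itemize}
\item one null site, called its gate, which is omitted if $\ell=1$;
\item $n_\ell$ signal sites;
\item $\lfloor u_\ell n_\ell/(1-u_\ell)\rfloor$ null sites.
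\end{itemize}
Every signal site holds one signal. Draw $\Lambda\in[L]$ with $\P\{\Lambda\ge\ell\}=\gamma/u_\ell$, and place one null at each null site of blocks $1,\dots,\Lambda$.

Among the first $i$ non-gate sites of block $\ell$, at most $u_\ell i$ are null sites. Thus $\E[N(k)]\le\gamma k+L\One{k>n_1}$, and \eqref{eq:budget} holds when $n_1$ is large.

On the event $\{\Lambda=\ell\}$, every site in the first $\ell$ blocks is occupied and the next site is empty. The procedure rejects exactly these blocks. As $n_1$ and the ratios $n_{\ell+1}/n_\ell$ tend to infinity, its FDP on this event tends to $u_\ell$. So the FDR tends to
\[
\E[u_\Lambda]=\gamma\Bigl\{1+\sum_{\ell<L}\Bigl(1-\frac{u_\ell}{u_{\ell+1}}\Bigr)\Bigr\}.
\]
Take $u_\ell=\gamma^{1-(\ell-1)/L}$, let $L\to\infty$, and then let $\gamma$ and $\beta'$ tend to $\beta$.\qed

\subsection{Proof of Proposition~\ref{prop:reach}}

This construction is in the style of \citet{gr}. Use $D$ signals in total, so that the reach is at most $D$. Choose integers $0=k_0<k_1<\dots<k_L$ with $k_{L-1}\le D$ and $L\beta\le1$, and take $L$ disjoint events of probability $\beta'$ each. On the $\ell$th event, place $k_{\ell-1}$ signals at zero and nulls at $k_{\ell-1}+1,\dots,k_\ell$. All values not placed in this way have $p_i=1$. Then $\E[N(k)]=\beta'\min\{k,k_L\}$, so \eqref{eq:budget} holds.

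On the $\ell$th event, a threshold procedure containing $\Sh(\beta)$ rejects either the $k_\ell$ placed values or all $m$ hypotheses. Hence, as $m\to\infty$,
\[
\fdr\ge\beta'\sum_{\ell=1}^L\Bigl(1-\frac{k_{\ell-1}}{k_\ell}\Bigr)-o(1).
\]
For the first claim, take $k_\ell=2^\ell-1$ and $L=\min\{\lfloor1/\beta\rfloor,\,1+\lfloor\log_2(D+1)\rfloor\}$. Each summand then exceeds $1/2$, and $L\ge\min\{1/(2\beta),\log_2(D+1)\}$. For the second claim, take $k_\ell=\ell$ and $L=D+1$. In both cases let $\beta'\to\beta$.\qed

\section{Proofs for examples}

\begin{proof}[Proof of Proposition~\ref{prop:perm}]
Let $\cG$ be generated by the signal data and the unordered rows of $(X_i)_{i\in\nulls}$. All the functions $\bar F_j$ are $\cG$-measurable, and hence so are the signal p-values. By exchangeability, each null statistic $T_i(X_i)$ has conditional tail function $\bar F_i$ given $\cG$.

The set $I_t=\{y:m^{-1}\sum_j\bar F_j(y)\le t\}$ is a $\cG$-measurable upper interval. Therefore
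\[
\sum_{i\in\nulls}\P\{p_i\le t\mid\cG\}=\sum_{i\in\nulls}\P\{T_i(X_i)\in I_t\mid\cG\}=\sup_{y\in I_t}\sum_{i\in\nulls}\bar F_i(y)\le mt.
\]
This last step is the averaging argument of \citet{bs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
For $1\le\ell\le k$, let $\mu_\ell=\mu(\alpha\ell/(2m))$. The assumptions give $\mu_\ell\ge(1+\epsilon)\ell$, and clearly $\mu_\ell\ge\mu_1$. By the Chernoff bound,
\[
\P\{S(\alpha\ell/(2m))<\ell\}\le e^{-2c\mu_\ell}\le e^{-c\mu_1}e^{-c\ell}.
\]
These probabilities sum to at most $c^{-1}e^{-c\mu_1}$. If none of these events occurs, then $K(A)\ge K(\alpha/2)\ge k$.
\end{proof}

\section{Extensions}\label{app:ext}

Both variants below assume \eqref{eq:cond}.

\paragraph{A level that never exceeds $\alpha$.}
Let $c=\sqrt2-1$. Draw $U$ uniformly from $[c^2,1]$, and use the level $c\alpha/\sqrt U\in[c\alpha,\alpha]$. This is the procedure \eqref{eq:proc}, with $2c\alpha$ in place of $\alpha$, conditioned on an event of probability $1-c^2$. By Theorem~\ref{thm:main}, its FDR is at most $2c\alpha/(1-c^2)=\alpha$.

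\paragraph{A deterministic procedure.}
We average over the level, following the derandomization idea of \citet{rb}. Let $A'=\alpha/(4\sqrt U)$ and, for $k\ge1$,
\[
\pi_k=\E_U\left[\frac{\One{K(A')\ge k}}{1\vee K(A')}\right].
\]
Reject the $\widehat k$ smallest values, where $\widehat k$ is the largest $k$ with $k\pi_k\ge1/2$, or zero if there is none. If $\widehat k\ge1$, the FDP of this set is
\[
v_{\widehat k}/\widehat k\le2v_{\widehat k}\pi_{\widehat k}\le2\,\E_U[\fdp(\Sh(A'))].
\]
Hence its FDR is at most $\alpha$, by Theorem~\ref{thm:main}.

For power, let $k_0=K(\alpha/4)\ge1$, and suppose that $K(a)\le(4a/\alpha)^2k_0$ for all $a\ge\alpha/4$. Then $k_0\pi_{k_0}\ge\E[U]=1/2$, so the procedure rejects at least $\Sh(\alpha/4)$.

\section{Proofs of supporting lemmas}\label{app:lem}

\subsection{Proof of Lemma~\ref{lem:chord}}

If $v_r=0$, then $\rho_r=1$ and $a_r=b_r=0$, so the claim is $a_\ell\le b_\ell$.

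Suppose now that $v_r\ge1$. Put $q=v_r/(r+1)$, $q'=v_\ell/(\ell+1)$ and $d=q'-q$. Then
\[
\rho_r=\frac1{1-q},\qquad b_r=\frac1{1-q}-1,\qquad a_r=q+\frac qr,
\]
and likewise at $\ell$. It follows that
\[
\frac{b_\ell-b_r}{\rho_r^2}=d+\frac{d^2}{1-q'},\qquad a_\ell-a_r=d+\frac{q'}\ell-\frac qr.
\]
So we must show that
\[
\frac{q'}\ell\le\frac qr+\frac{d^2}{1-q'}.
\]
This is clear if $q'\le q$, since $\ell>r$. If $q'>q$, then $v_\ell\ge v_r+1$. Using $\ell q'=v_\ell-q'$ and the Cauchy--Schwarz inequality,
\[
\frac{q'}\ell=\frac{q'^2}{v_\ell-q'}\le\frac{(q+d)^2}{v_r+(1-q')}\le\frac{q^2}{v_r}+\frac{d^2}{1-q'}.
\]
Since $q^2/v_r=q/(r+1)\le q/r$, the proof is complete.\qed

\subsection{Proof of Lemma~\ref{lem:stable}}

For $t>0$, let $g_Z(t)$ be the Lebesgue measure of $\{w\in(0,1):T_Z(w)\ge t\}$. From the description of $T_Z$ as a first crossing time,
\[
g_Z(t)=\min\Bigl\{1,\ \inf_{0<u<t}\frac{Z(u)+1}u\Bigr\}.
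\]
The identity $\One{x\le T}/T=\int_x^\infty\One{x\le T<t}\,t^{-2}\,dt$ gives
\begin{equation}\label{eq:rep}
\psi_Z(x)=2\int_x^\infty\frac{g_Z(x)-g_Z(t)}{t^2}\,dt.
\end{equation}

We first show that $\psi_Z(x)\le1/x$. Since $Z(\cdot)$ is nondecreasing, $Z(u)+1\ge xg_Z(x)$ for $u\ge x$. Hence $g_Z(t)\ge xg_Z(x)/t$ for $t\ge x$. Substituting into \eqref{eq:rep} gives $\psi_Z(x)\le g_Z(x)/x\le1/x$.

Next we compare $Z$ with $Z'$. For $x\le u<t$,
\[
\frac{Z(u)+1}u\ge\frac{Z'(u)+1}u-\frac{2D}x\ge g_{Z'}(t)-\frac{2D}x.
\]
Thus $g_Z(t)\ge\min\{g_Z(x),\,g_{Z'}(t)-2D/x\}$. We also have $g_Z(x)\le g_{Z'}(x)$ and $g_{Z'}(t)\le g_{Z'}(x)$. Therefore
\[
g_Z(x)-g_Z(t)\le g_{Z'}(x)-g_{Z'}(t)+\frac{2D}x.
\]
By \eqref{eq:rep}, $\psi_Z(x)\le\psi_{Z'}(x)+4D/x^2$. Combining this with $\psi_Z(x)\le\min\{1,1/x\}$ and $\psi_{Z'}\ge0$ proves the lemma.\qed

\end{document}
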